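# A short proof of duality for Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the duality theorem for Koornwinder polynomials, without van Diejen's self-duality condition. The only result assumed is that these polynomials are the eigenfunctions of Koornwinder's second-order difference operator. In a Newton interpolation basis that operator removes one box from a partition, and multiplication by $\sum(x_i+x_i^{-1})$ adds one. The product of the two coefficients is visibly self-dual, and the theorem follows. We then deduce the recurrence, evaluation and norm formulas.

## 1. Introduction

### 1.1 Notation

Let $q,t,a,b,c,d$ be algebraically independent; special values are treated in §4.4. Define
$$a^*=(abcd/q)^{1/2},\qquad b^*=ab/a^*,\qquad c^*=ac/a^*,\qquad d^*=ad/a^*.$$
Then $*$ is an involution of the field $\mathbb K=\mathbb Q(q^{1/2},t,a,b,c,a^*)$ that fixes $q^{1/2},t,ab,ac,ad$. We apply it to functions through their coefficients. An expression such as $x/qz$ means $x/(qz)$.

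Let $\Lambda$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, and let $e_1,\dots,e_n$ be the unit vectors. Let $W$ be the group generated by permutations and inversions of $x_1,\dots,x_n$. The ring $R$ of $W$-invariant Laurent polynomials over $\mathbb K$ consists of the symmetric polynomials in the $x_i+x_i^{-1}$. Its subspace $R_k$ of degree at most $k$ has as a basis the orbit sums $m_\lambda$ with $|\lambda|\le k$. Put
$$\langle\lambda\rangle=(q^{\lambda_1}t^{n-1},q^{\lambda_2}t^{n-2},\dots,q^{\lambda_n}),\qquad X(x)=\sum_i(x_i+x_i^{-1}),$$
$$v(z)=\frac{1-tz}{1-z},\qquad [z,w]=z+z^{-1}-w-w^{-1}.$$

Let $T_i$ be the shift $x_i\mapsto qx_i$. Koornwinder's operator is
$$D=X(a^*\langle0\rangle)+\sum_i\Big(A_i(x)(T_i-1)+A_i(x^{-1})(T_i^{-1}-1)\Big),$$
$$A_i(x)=\frac{(1-ax_i)(1-bx_i)(1-cx_i)(1-dx_i)}{a^*t^{n-1}(1-x_i^2)(1-qx_i^2)}\prod_{j\ne i}v(x_ix_j)\,v(x_i/x_j).$$
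By Koornwinder's original theorem [K92], his polynomials $P_\lambda=m_\lambda+(\text{terms lower in dominance order})$ form a basis of $R$ and satisfy
$$DP_\lambda=X(a^*\langle\lambda\rangle)\,P_\lambda.\tag{1}$$
The eigenvalues are distinct, so (1) can serve as the definition of $P_\lambda$.

### 1.2 The theorem

**Theorem (duality).** *For every $\lambda\in\Lambda$ we have $P_\lambda(a\langle0\rangle)\neq0$. The polynomials $\tilde P_\lambda=P_\lambda/P_\lambda(a\langle0\rangle)$ satisfy*
$$\tilde P_\lambda(a\langle\mu\rangle)=\tilde P^*_\mu(a^*\langle\lambda\rangle)\qquad(\lambda,\mu\in\Lambda).$$

This is the main theorem of [vD96] (Theorem 4.2), where it is proved under the condition $a=a^*$. In the notation of that paper,
$$t=q^g,\qquad(a,b,c,d)=(q^{g_0},-q^{g_1},q^{g_2+1/2},-q^{g_3+1/2}),\tag{2}$$
and $a\langle\mu\rangle=q^{\rho^*+\mu}$, $a^*\langle\lambda\rangle=q^{\rho+\lambda}$.

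### 1.3 Earlier proofs

Macdonald conjectured the theorem, together with the evaluation and norm formulas of §4.

- Van Diejen [vD96] proved the case $a=a^*$, adapting Koornwinder's induction for type $A$. The proof depends on the $n$ commuting difference operators constructed in [vD95].
- Sahi [S99] proved the general case using a double affine Hecke algebra and nonsymmetric polynomials, extending work of Cherednik and Noumi. See also [St00, M03].
- Okounkov [O98] derived a binomial formula from van Diejen's commuting operators and his own theory of interpolation polynomials. It gives duality when $a=a^*$. In general the evaluation formula is needed as a further input; see [K15, §8.1].
- Chalykh [C02] used Baker–Akhiezer functions at integer values of the multiplicities.
- Rains [R05] gave the most elementary proof that I know for all parameters. He defines polynomials by the binomial formula and proves that they are orthogonal for Koornwinder's weight. His development uses type $A$ Macdonald theory, connection-coefficient identities and adjointness of difference operators. In [R06] he obtains the evaluation and norm formulas from difference and integral operators, and refers to [vD96] or [O98] for the passage to duality.

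### 1.4 What is new

The statements are known. The contribution is the proof in §§2–3, which assumes nothing beyond (1).

Its new steps are to read off the action of $D$ on the interpolation basis by evaluating at the nodes, and to reduce duality to the single cancellation (9). It needs no higher commuting operators, Hecke algebras, integrals, orthogonality or summation identities. It uses no theorem about type $A$ Macdonald polynomials, and it does not need the evaluation formula.

Several ingredients are borrowed, and each is proved below.

- The interpolation basis and its leading coefficient (15) are Okounkov's, and (6) is the simplest case of his Pieri rule [O98].
- The induction in Lemma 1 is that of Knop and Sahi [KS96].
- Lemma 2, and the device of specializing its parameter $u$, are due to Rains [R05, §3].
- For $n=1$, the argument of §3 is the familiar one with two bidiagonal matrices, as in the split form of a Leonard pair [T04].

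## 2. Adding and removing one box

**Lemma 1.** *An element of $R_k$ is determined by its values at the points $a\langle\mu\rangle$ with $|\mu|\le k$, and these values can be prescribed freely.*

*Proof.* The number of points is $\dim R_k$. So it suffices to show that an $f\in R_k$ vanishing at all of them is zero. We use induction on $n$, and for fixed $n$ on $k$. The cases $n=0$ and $k<0$ are trivial. Since $a$ is an indeterminate, the inductive hypothesis also applies with $ta$ or $qa$ in place of $a$.

The points with $\mu_n=0$ show that $f(x_1,\dots,x_{n-1},a)$ vanishes on the $(n-1)$-variable grid with parameter $ta$. Hence it is zero. By symmetry, $f=f_1\prod_i[x_i,a]$ with $f_1\in R_{k-n}$. The points with $\mu_n>0$ show that $f_1(qa\langle\mu\rangle)=0$ for $|\mu|\le k-n$. Hence $f_1=0$. ∎

Define $I_\kappa=I_\kappa(x;a)\in R_{|\kappa|}$ by
$$I_\kappa(a\langle\mu\rangle)=\delta_{\kappa\mu}\qquad(|\mu|\le|\kappa|).$$
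By Lemma 1, if $f\in R_k$ vanishes at $a\langle\mu\rangle$ for all $|\mu|<k$, then
$$f=\sum_{|\mu|=k}f(a\langle\mu\rangle)\,I_\mu.\tag{3}$$

For $f\in R_k$, let $\bar f(x)=\lim_{\tau\to\infty}\tau^{-k}f(\tau x)$ be its homogeneous part of degree $k$. It is zero exactly when $f\in R_{k-1}$.

For $\sigma\in\{\pm1\}^n$ write $x^\sigma=(x_i^{\sigma_i})_i$ and $q^{\sigma/2}x=(q^{\sigma_i/2}x_i)_i$. For $u\in\mathbb K$ put
$$(S_uf)(x)=\sum_\sigma C_u(x^\sigma)f(q^{\sigma/2}x),\qquad C_u(x)=\prod_i\frac{(1-ax_i)(1-ux_i/a)}{1-x_i^2}\prod_{i<j}v(x_ix_j).$$

**Lemma 2.** *Let $I'_\kappa=I_\kappa(x;q^{1/2}a)$. Then $S_uI'_\kappa=C_u(a\langle\kappa\rangle)\,I_\kappa$.*

*Proof.* Let $f\in R_k$. Then $S_uf$ is the sum over all inversions of the symmetric function $C_u(x)f(q^{1/2}x)$, so it is $W$-invariant. Multiplying it by the Weyl denominator $\prod_i(x_i-x_i^{-1})\prod_{i<j}[x_i,x_j]$ gives an anti-invariant Laurent polynomial, which is divisible by that denominator. Thus $S_uf\in R$.

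Replace $x$ by $\tau x$, let $\tau\to\infty$, and index the terms by $J=\{i:\sigma_i=1\}$. Each coefficient has a finite limit. So $S_uf\in R_k$, and
$$\overline{S_uf}=q^{-k/2}M(u)\bar f,\qquad M(u)=\sum_J(-u)^{|J|}\,t^{\binom{|J|}2}\prod_{i\in J,\ j\notin J}v(x_i/x_j)\prod_{i\in J}T_i.\tag{4}$$

Now take $x=a\langle\mu\rangle$, where no denominator vanishes. Put $\epsilon_i=(1-\sigma_i)/2$, so that $q^{\sigma/2}x=q^{1/2}a\langle\mu-\epsilon\rangle$. If $\mu-\epsilon\notin\Lambda$, then $C_u(x^\sigma)=0$, for one of two reasons:

- $\mu_n=0$ and $\sigma_n=-1$, which gives the factor $1-a/x_n=0$;
- $\mu_i=\mu_{i+1}$ and $(\sigma_i,\sigma_{i+1})=(-1,1)$, which gives the factor $v(x_{i+1}/x_i)=v(1/t)=0$.

Hence
$$(S_uI'_\kappa)(a\langle\mu\rangle)=\sum_{\epsilon:\ \mu-\epsilon\in\Lambda}C_u(x^\sigma)\,I'_\kappa(q^{1/2}a\langle\mu-\epsilon\rangle).\tag{5}$$
For $|\mu|\le|\kappa|$ this equals $C_u(a\langle\kappa\rangle)\delta_{\kappa\mu}$. Lemma 1 finishes the proof. ∎

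Put
$$B_i(x)=-\frac{(1-a/qx_i)(1-x_i^2)(1-qx_i^2)}{x_i(1-ax_i)}\prod_{j\ne i}\frac{v(x_j/qx_i)}{v(x_ix_j)}.$$
From now on, sums include only those terms whose indices are partitions.

**Proposition 3.** *For all $\kappa,\nu\in\Lambda$,*
$$\big(X-X(a\langle\kappa\rangle)\big)I_\kappa=\sum_iB_i(a\langle\kappa\rangle)\,I_{\kappa+e_i},\tag{6}$$
$$\big(D-X(a^*\langle\nu\rangle)\big)I_\nu=\sum_iA_i(a\langle\nu-e_i\rangle)\,I_{\nu-e_i}.\tag{7}$$

*Proof of (6).* The left side lies in $R_{|\kappa|+1}$ and vanishes at $a\langle\mu\rangle$ for $|\mu|\le|\kappa|$. By (3), we only need $I_\kappa(a\langle\mu\rangle)$ for $|\mu|=|\kappa|+1$.

Choose $i$ with $\mu_i>\kappa_i$, and take $u=1/\langle\mu\rangle_i$. Then $C_u(a\langle\kappa\rangle)\ne0$, while the term $\epsilon=0$ in (5) vanishes. Every other term vanishes unless $\mu-\epsilon=\kappa$. By Lemma 2, therefore, $I_\kappa(a\langle\mu\rangle)=0$ unless $\mu=\kappa+e_i$. In that case, with $\xi=a\langle\kappa\rangle$ and $z=\xi_i$,
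$$I_\kappa(a\langle\mu\rangle)=\frac{C_u(\xi_1,\dots,1/qz,\dots,\xi_n)}{C_u(\xi)}=\frac{(1-a/qz)(1-z^2)}{(1-az)(1-1/q)}\prod_{j\ne i}\frac{v(\xi_j/qz)}{v(z\xi_j)}.\tag{8}$$
Multiplying by $X(a\langle\mu\rangle)-X(\xi)=[qz,z]=-(1-1/q)(1-qz^2)/z$ gives $B_i(\xi)$.

*Proof of (7).* Let $k=|\nu|$ and $s=\langle\nu\rangle$. We first show that the left side lies in $R_{k-1}$.

By Lemma 2 and (4), $q^{-k/2}M(u)\bar I'_\nu=C_u(as)\bar I_\nu$. Since $M(0)=1$, comparison with the case $u=0$ gives
$$M(u)\bar I_\nu=\prod_i(1-us_i)\cdot\bar I_\nu .$$
Take the coefficients of $u$ and $u^{n-1}$, using $T_1\cdots T_n\bar I_\nu=q^k\bar I_\nu$. They say that Macdonald's operators
$$M^+=\sum_i\prod_{j\ne i}v(x_i/x_j)\,T_i,\qquad M^-=t^{1-n}\sum_i\prod_{j\ne i}v(x_j/x_i)\,T_i^{-1}$$
act on $\bar I_\nu$ by the scalars $\sum s_i$ and $\sum s_i^{-1}$. So $L=a^*M^++M^-/a^*$ acts on $\bar I_\nu$ by $X(a^*s)$. In particular, $L(1)=X(a^*\langle0\rangle)$.

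Letting $\tau\to\infty$ in the coefficients $A_i((\tau x)^{\pm1})$ of $D$ now gives
$$\overline{DI_\nu}=\big(X(a^*\langle0\rangle)+L-L(1)\big)\bar I_\nu=X(a^*s)\,\bar I_\nu.$$
So the left side of (7) lies in $R_{k-1}$.

At $x=a\langle\mu\rangle$, the shift $T_i^{\pm1}$ replaces $\mu$ by $\mu\pm e_i$. If $\mu\pm e_i\notin\Lambda$, its coefficient $A_i(x^{\pm1})$ vanishes, through one of the factors $v(x_i/x_{i-1})$, $v(x_{i+1}/x_i)$ or $1-a/x_n$. Hence, for $|\mu|\le k-1$, the left side of (7) takes the value $A_i(a\langle\mu\rangle)$ if $\mu+e_i=\nu$ for some $i$, and $0$ otherwise. Apply (3). ∎

## 3. Proof of the theorem

Multiplying the formulas for $A_i$ and $B_i$ gives
$$A_i(as)B_i(as)=-\frac{(1-1/qs_i)(1-abs_i)(1-acs_i)(1-ads_i)}{aa^*\,t^{n-1}s_i}\prod_{j\ne i}v(s_i/s_j)\,v(s_j/qs_i).\tag{9}$$
The right side is fixed by $*$. Therefore so is
$$H_i(s):=\frac{B_i^*(a^*s)}{A_i(as)}=\frac{B_i(as)}{A^*_i(a^*s)}.$$
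When $s=\langle\kappa\rangle$ and $\kappa,\kappa+e_i\in\Lambda$, all the factors in these quotients are finite and nonzero.

Define scalars $h_\nu=h_\nu^*$ by
$$h_0=1,\qquad h_{\kappa+e_i}=H_i(\langle\kappa\rangle)\,h_\kappa.\tag{10}$$
We check that this is consistent. If $\nu-e_i$ and $\nu-e_j$ are distinct partitions, then $\nu-e_i-e_j$ is also a partition. By induction on $|\nu|$, it therefore suffices to show that $H_i\cdot T_iH_j=H_j\cdot T_jH_i$. Now $H_i(s)$ has the form $\beta(s_i)\prod_{l\ne i}\gamma(s_i,s_l)$, where $\beta$ is a function of one variable and
$$\gamma(z,w)=\frac{v(w/qz)}{v(z/w)}\cdot\frac1{v(a^2zw)\,v(a^{*2}zw)}.$$
The required identity says that $\gamma(z,w)\gamma(w,qz)$ is symmetric in $z$ and $w$. This holds because the first fractions cancel and the rest depends only on $zw$.

Fix $\lambda$, put $y=a^*\langle\lambda\rangle$, and consider
$$F=\sum_\nu h_\nu\,I^*_\nu(y)\,I_\nu\in R.$$
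The sum is finite, since $I^*_\nu(y)=0$ for $|\nu|>|\lambda|$. By (7) and (10),
$$(D-X(y))F=\sum_\kappa h_\kappa\Big(\big(X(a^*\langle\kappa\rangle)-X(y)\big)I^*_\kappa(y)+\sum_iB_i^*(a^*\langle\kappa\rangle)\,I^*_{\kappa+e_i}(y)\Big)I_\kappa.$$
Each bracket is zero, by (6) for the dual parameters. So $F$ is a multiple of $P_\lambda$, by (1).

Also $F(a\langle0\rangle)=1$, since only $\nu=0$ contributes. Hence $P_\lambda(a\langle0\rangle)\ne0$ and
$$\tilde P_\lambda(x)=\sum_\nu h_\nu\,I^*_\nu(a^*\langle\lambda\rangle)\,I_\nu(x).\tag{11}$$
At $x=a\langle\mu\rangle$, the right side is unchanged if we apply $*$ and exchange $\lambda$ with $\mu$. This proves the theorem. ∎

Equation (11) is Okounkov's binomial formula, which we have thus proved as well.

## 4. Recurrence, evaluation and norms

We now deduce the remaining theorems of [vD96], again without assuming $a=a^*$. Write $(z_1,\dots,z_m)_\infty=\prod_l\prod_{k\ge0}(1-q^kz_l)$, and put
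$$\Delta_+(x)=\prod_i\frac{(x_i^2)_\infty}{(ax_i,bx_i,cx_i,dx_i)_\infty}\prod_{i<j}\frac{(x_ix_j,\ x_i/x_j)_\infty}{(tx_ix_j,\ tx_i/x_j)_\infty},$$
$$\Delta_-(x)=\prod_i\frac{(qx_i^2)_\infty}{(qx_i/a,qx_i/b,qx_i/c,qx_i/d)_\infty}\prod_{i<j}\frac{(qx_ix_j,\ qx_i/x_j)_\infty}{(qx_ix_j/t,\ qx_i/tx_j)_\infty}.$$
Let $\Delta^*_\pm$ be the same products with the dual parameters.

For the parameters (2) with $0<q<1$ and $g,g_r\ge0$, let $\|f\|^2$ be the mean of $|f\Delta_+|^2$ over the unit torus. The $P_\lambda$ are orthogonal for this inner product [K92].

**Corollary.** *Let $\lambda\in\Lambda$ and $y=a^*\langle\lambda\rangle$. Then*
$$\big(X-X(a\langle0\rangle)\big)\tilde P_\lambda=\sum_{i,\pm}A_i^*(y^{\pm1})\big(\tilde P_{\lambda\pm e_i}-\tilde P_\lambda\big),\tag{12}$$
$$P_\lambda(a\langle0\rangle)=\prod_i(at^{n-i})^{-\lambda_i}\cdot\frac{\Delta_+^*(y)}{\Delta_+^*(a^*\langle0\rangle)},\tag{13}$$
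$$\|P_\lambda\|^2=2^nn!\,\Delta_+^*(y)\,\Delta_-^*(y).\tag{14}$$

Formulas (13) and (14) are Theorems 5.1 and 5.2 of [vD96]. (In the preprint's definition of $\hat\Delta_+$, read $1/2+z$ for $3/2+z$, and $z/2$ for $(z+1)/2$ in the prefactors, as the case $n=1$ requires.) That paper derives them from all $n$ recurrence relations. We need only (11) and (12).

### 4.1 Proof of (12)

Evaluate $D^*\tilde P^*_\mu=X(a\langle\mu\rangle)\tilde P_\mu^*$ at $y$. Shifts that leave $\Lambda$ have coefficient zero, as in the proof of (7). By duality, the result is (12) evaluated at $a\langle\mu\rangle$. Since $\mu$ is arbitrary, Lemma 1 gives (12). ∎

### 4.2 Proof of (13)

The coefficient of $x^\lambda$ in $I_\lambda$ is $1/N_\lambda$, where, with $\lambda_{n+1}=0$,
$$N_\lambda=\prod_{1\le j\le r\le n}\ \prod_{k=\lambda_{r+1}}^{\lambda_r-1}\big[a\langle\lambda\rangle_j,\ aq^kt^{n-r}\big].\tag{15}$$
This follows by induction from two consequences of Lemma 1:

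- If $\lambda_n=0$, then $I_\lambda(x_1,\dots,x_{n-1},a;a)=I_\lambda(x_1,\dots,x_{n-1};ta)$.
- If $\lambda_n>0$, then $I_\lambda(x;a)=I_{\lambda-(1,\dots,1)}(x;qa)\prod_j\big([x_j,a]/[a\langle\lambda\rangle_j,a]\big)$.

By (11), $\tilde P_\lambda-h_\lambda I_\lambda\in R_{|\lambda|-1}$. Hence $P_\lambda(a\langle0\rangle)=N_\lambda/h_\lambda$.

We compute how this changes from a partition $\kappa$ to a partition $\nu=\kappa+e_i$. Put $s=\langle\kappa\rangle$, $\xi=as$ and $z=\xi_i$, and use $[z,w]=-w^{-1}(1-zw)(1-w/z)$. In (15), the factors with $j>i$ do not change. Each $j<i$ contributes to $N_\nu/N_\kappa$ the factor
$$\frac{[\xi_j,z]}{[\xi_j,tz]}=\frac t{v(z\xi_j)\,v(z/\xi_j)}.$$
For $j=i$ there is a new factor $[qz,z]$. Each old factor $[z,w]$ is multiplied by $\phi(qw)/\phi(w)$, where $\phi(w)=(1-zw)/(1-w/qz)$. These multipliers telescope to
$$\frac{\phi(z)}{\phi(a)}\prod_{j>i}\frac{\phi(\xi_j)}{\phi(t\xi_j)}=\frac{(1-a/qz)(1-z^2)}{(1-az)(1-1/q)}\prod_{j>i}\frac{v(\xi_j/qz)}{v(z\xi_j)}.$$
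Comparison with (8) gives $N_\nu/N_\kappa=B_i(as)/\psi$, where
$$\psi=\prod_{j<i}t^{-1}v(s_i/s_j)\,v(s_j/qs_i).$$
Now write $y=a^*\langle\kappa\rangle$ and $y'=a^*\langle\nu\rangle$. By (10),
$$\frac{P_\nu(a\langle0\rangle)}{P_\kappa(a\langle0\rangle)}=\frac{A_i^*(y)}\psi.\tag{16}$$
On the other hand, $(z)_\infty=(1-z)(qz)_\infty$ gives
$$\frac{\Delta_+^*(y')}{\Delta_+^*(y)}=at^{n-i}\,\frac{A_i^*(y)}\psi,\qquad\frac{\Delta_-^*(y')}{\Delta_-^*(y)}=\frac1{at^{n-i}}\,\frac{A_i^*(1/y')}{\psi}.\tag{17}$$
So both sides of (13) change by the same factor when a box is added. Both equal $1$ at $\lambda=0$. ∎

### 4.3 Proof of (14)

We follow the argument of [vD96, §5], one box at a time. Keep the notation of §4.2, and take algebraically independent parameters in the real range above.

Multiplication by $X$ is self-adjoint. So (12) and orthogonality give
$$A_i^*(y)\,\|\tilde P_\nu\|^2=A_i^*(1/y')\,\|\tilde P_\kappa\|^2.$$
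By (16) and (17),
$$\frac{\|P_\nu\|^2}{\|P_\kappa\|^2}=\frac{A_i^*(y)A_i^*(1/y')}{\psi^2}=\frac{\Delta_+^*(y')\Delta_-^*(y')}{\Delta_+^*(y)\Delta_-^*(y)}.$$

As in [vD96], the case $\lambda=0$ is Gustafson's integral [G90]. For parameters of modulus less than $1$, and with $Q=abcd$, it states that
$$\|1\|^2=2^nn!\prod_{k=0}^{n-1}G_k\cdot(Qt^{n+k-1})_\infty,\qquad G_k=\frac{(t)_\infty}{(q,t^{k+1},abt^k,act^k,adt^k,bct^k,bdt^k,cdt^k)_\infty}.$$
In $\Delta^*_+\Delta^*_-$ at $a^*\langle0\rangle$, the factors with $i=n-k$ telescope in $j$ to $G_k\cdot(Qt^{2k-1},Qt^{2k})_\infty/(Qt^{k-1})_\infty$. The product of these over $k$ is Gustafson's product. ∎

### 4.4 Special parameter values

The theorem, (12) and (13) are identities between rational functions of the parameters, since the quotient in (13) is a finite product. They therefore hold wherever both sides are defined.

Fix $0<q<1$. On the closed range $g,g_r\ge0$, the weight $|\Delta_+|^2$ is uniformly bounded, and at almost every point of the torus it is continuous in the parameters. So $P_\lambda$, obtained by orthogonalization, is continuous there, and so is $\|P_\lambda\|$. Thus (13) and (14) hold on this whole range, with the right sides read as limits where necessary.

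Moreover $P_\lambda(a\langle0\rangle)>0$ on this range. In its interior, the factors of (13) that come from pairs $i<j$ have the form $v(w)\ge1$ with $0<w<1$. The other factors are positive. Of these, the only numerator factors that can approach zero are $1-a^*w$ with $w=a^*t^{n-i}$. Each is matched by a denominator $1-w^2$, and $(1-a^*w)/(1-w^2)\ge1/2$.

### 4.5 The higher recurrence relations

Theorem 4.4 of [vD96] is the image under duality of van Diejen's earlier difference equations. We quote those equations for this last deduction only.

Put $\hat v=t^{-1/2}v$ and
$$\hat w(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{a^*(1-z^2)(1-qz^2)}.$$
Let $\epsilon\in\{0,\pm1\}^n$ have support $J$, let $K\subset\{1,\dots,n\}$ be disjoint from $J$, and write $z_j=x_j^{\epsilon_j}$. Define
$$V^\pm_{\epsilon,K}(x)=\prod_{j\in J}\hat w(z_j)\prod_{j<l\text{ in }J}\hat v(z_jz_l)\,\hat v\big((qz_jz_l)^{\pm1}\big)\prod_{j\in J,\ k\in K}\hat v(z_jx_k)\,\hat v(z_j/x_k),$$
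$$\Gamma_{r,\epsilon}=(-1)^{r-|J|}\,V^+_{\epsilon,J^c}\sum_{\epsilon'}V^-_{\epsilon',\,J^c\setminus J'}.$$
Here $\epsilon'\in\{0,\pm1\}^n$ runs over the vectors whose support $J'$ lies in $J^c$ and has size $r-|J|$. Let $E_r(y)$ be the coefficient of $u^r$ in
$$\prod_{i=1}^n\big(1+u(y_i+y_i^{-1})\big)\Big/\prod_{l=r}^n\big(1+u(a^*t^{n-l}+t^{l-n}/a^*)\big).$$
The equations of [vD95], in the form recalled in [vD96, §3], are
$$\sum_\epsilon\Gamma_{r,\epsilon}(x)P_\mu(q^\epsilon x)=E_r(a^*\langle\mu\rangle)P_\mu(x)\qquad(1\le r\le n).$$

Let $x=a\langle\lambda\rangle$ and $\lambda+\epsilon\notin\Lambda$. Then $V^+_{\epsilon,J^c}(x)=0$, because one of the following holds:

- $\lambda_n=0$ and $\epsilon_n=-1$, giving the factor $\hat w(1/x_n)=0$;
- $\lambda_j=\lambda_{j+1}$ and $\epsilon_j<\epsilon_{j+1}$, giving $\hat v(x_{j+1}/x_j)=0$;
- $\lambda_j=\lambda_{j+1}+1$ and $(\epsilon_j,\epsilon_{j+1})=(-1,1)$, giving $\hat v(qx_{j+1}/x_j)=0$.

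The argument of §4.1 therefore applies unchanged and gives
$$E^*_r\,\tilde P_\lambda=\sum_{\epsilon:\ \lambda+\epsilon\in\Lambda}\Gamma^*_{r,\epsilon}(a^*\langle\lambda\rangle)\,\tilde P_{\lambda+\epsilon}\qquad(1\le r\le n),$$
which is Theorem 4.4 of [vD96].
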